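\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\Capa}{\mathrm{Cap}_{m,\Omega}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\title{Point holes and the inradius conjecture\\ for polyharmonic eigenvalues of large order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a conjecture of Buoso and Freitas: on a domain of inradius $\rho$, the $2m$-th root of the first Dirichlet eigenvalue of $(-\Delta)^m$ equals $2m/(e\rho)+O(\log m)$ as $m\to\infty$. The estimate is uniform over all open sets in $\R^N$ with a given inradius. It extends to higher eigenvalues and to all the associated problems of buckling type. We also show that the capacity of order $m$ of a point, suitably normalized, converges to the density of the Kulkarni--Pinkall metric. The proof replaces the complement of the domain by at most $N+1$ point holes. These are joined by a rational curve in $\C^N$, which is determined by an electrostatic equilibrium and along which one-variable interpolation gives the sharp constant.
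\end{abstract}

\section{Introduction}

This paper concerns the behaviour, as the order $m$ tends to infinity, of the eigenvalues of
\begin{equation}\label{eq}
\begin{cases}
(-\Delta)^mu=\lambda(-\Delta)^{m-t}u&\text{in }\Omega,\\
u=\partial_nu=\dots=\partial_n^{m-1}u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$ is open and $1\le t\le m$ is an integer. We denote them by $\lambda_k^{(m,t)}(\Omega)$. The choice $t=m$ gives the Dirichlet polyharmonic operator, and $(m,t)=(2,1)$ gives the buckling problem for a clamped plate.

For an interval and $t=m$, the asymptotics of the first eigenvalue were found by B\"ottcher and Widom \cite{BW}. The study in higher dimension is due to Buoso and Freitas \cite{BF}. They prove that, on a bounded domain and for fixed $t$ and $k$, the eigenvalue $\lambda_k^{(m,t)}$ lies between two positive multiples of $m^{2t}$. For the unit ball $B$ they obtain
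\begin{equation}\label{ball}
\lambda_1^{(m,m)}(B)^{\frac1{2m}}=\frac{2m}e+\frac N{2e}\log m+O(1),
\end{equation}
and they find the same leading term for boxes whose shortest side has length $2$. They conjecture \cite[Section 1]{BF} that every domain of finite measure and inradius $\rho$ satisfies
\begin{equation}\label{conj}
\lambda_1^{(m,m)}(\Omega)^{\frac1{2m}}=\frac{2m}{e\rho}+O(\log m)\qquad\text{as }m\to\infty.
\end{equation}

The upper bound in \eqref{conj} follows from \eqref{ball} by inclusion. The lower bound reduces to one dimension when $\Omega$ lies in a slab of width $2\rho$, but this already excludes triangles. For fixed $m>N/2$, lower bounds of the form $c(m,N)\rho^{-2m}$ are classical, see \cite{M}; for recent work on geometric lower bounds for the clamped plate see \cite{BBB}. The direct way to obtain such a bound is Taylor's formula at a nearest boundary point. It produces the factor $\rho^m/m!$, which corresponds to only half of the value in \eqref{conj}. To our knowledge, no previous argument reaches the full constant on general domains.

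Our results are related to the treatment of small holes by Felli and Romani \cite{FR}. They measure the effect of a hole on a polyharmonic eigenvalue by a capacity of order $m$, and they show that its size is dictated by the order of vanishing of a function at the hole. In their setting $m$ is fixed and $N\ge2m$, so that points have zero capacity. In ours, $m$ is large. A point is then a hole of positive capacity, which forces functions to vanish to an order close to $m$. We show that $N+1$ such holes, suitably placed on a sphere, constrain the values inside as strongly as the whole sphere does, up to a power of $m$.

\paragraph{Notation.} Throughout, $N\ge2$ and $n:=\lfloor N/2\rfloor+1$. Balls are open. For $z,z'\in\C^N$ we write $z\cdot z'=\sum z_jz_j'$, without conjugation. For $x,y\in\R^N$ we set $|x\wedge y|^2:=|x|^2|y|^2-(x\cdot y)^2$. The Fourier transform is unitary and $\|\nabla^ju\|_2^2=\int|\xi|^{2j}|\hat u|^2$. Positive constants $c,C$ depend only on $N$, and also on $k$ in statements about the $k$-th eigenvalue.

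\subsection{The functional setting}

Let $\Omega\subset\R^N$ be a nonempty open set whose inradius $\rho:=\sup_x\operatorname{dist}(x,\R^N\setminus\Omega)$ is finite. No regularity, connectedness or finiteness of the measure is assumed. Functions in $H^m_0(\Omega)$ are extended by zero, and
\[
\lambda_k^{(m,t)}(\Omega):=\inf_{\substack{X\subset H^m_0(\Omega)\\ \dim X=k}}\ \max_{u\in X\setminus\{0\}}\frac{\|\nabla^mu\|_2^2}{\|\nabla^{m-t}u\|_2^2}.
\]
If $\Omega$ has finite measure, these are the eigenvalues of \eqref{eq}. They decrease when $\Omega$ grows, and they are homogeneous of degree $-2t$ under dilations.

For $m>N/2$ and $x\in\Omega$ we consider the capacity
\[
\Capa(x):=\inf\big\{\|\nabla^mu\|_2^2\ \big|\ u\in H^m_0(\Omega),\ u(x)\ge1\big\}.
\]
This is the capacity $\mathrm{Cap}^{\ge}_{m,\Omega}(\{x\})$ of \cite{FR}, and it is the reciprocal of the Green function on the diagonal. For the ball $B$ with centre $b$ and radius $r$ we set
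\[
q_B(z):=\frac{r^2-(z-b)\cdot(z-b)}{2r},\qquad z\in\C^N,
\]
and we define
\[
R(x):=\sup\{q_B(x)\mid x\in B\subset\Omega\}.
\]
The function $1/R$ is the density of the Kulkarni--Pinkall metric of $\Omega$, see \cite{KP}.

\subsection{Main results}

Our first theorem establishes \eqref{conj}, for every eigenvalue and uniformly in the domain.

\begin{thm}\label{thm1}
There exists $m_0=m_0(N)$ such that, for all $m\ge m_0$, all $k\ge1$ and every open set $\Omega\subset\R^N$ with inradius $\rho\in(0,\infty)$,
\[
\Big|\lambda_k^{(m,m)}(\Omega)^{\frac1{2m}}-\frac{2m}{e\rho}\Big|\le C\,\frac{\log m}\rho .
\]
\end{thm}

By \eqref{ball}, the order of the remainder is optimal. The theorem applies, for instance, to the complement of a lattice, in which case $\rho$ is the covering radius. It is the case $t=m$ of a result on the whole family \eqref{eq}. Set
\[
P_{m,t}:=\frac{(m+t)!}{(m-t)!}.
\]

\begin{thm}\label{thm2}
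Under the assumptions of Theorem \ref{thm1}, for all $1\le t\le m$,
\begin{equation}\label{two}
c\,m^{-2N-1}\le\frac{\rho^{2t}\lambda_k^{(m,t)}(\Omega)}{P_{m,t}}\le C\,m^{N/2+k}.
\end{equation}
Moreover, uniformly in $t$ and $\Omega$,
\begin{equation}\label{unif}
\lambda_k^{(m,t)}(\Omega)^{\frac1{2t}}=\rho^{-1}P_{m,t}^{\frac1{2t}}\big(1+O(m^{-1/2})\big).
\end{equation}
In particular, $\lambda_k^{(m,t)}(\Omega)\sim(m/\rho)^{2t}$ as $m\to\infty$ for fixed $t$.
\end{thm}

The last statement replaces the order of growth found in \cite{BF} by an exact limit. The next theorem is the local counterpart of these results.

\begin{thm}\label{thm3}
Under the assumptions of Theorem \ref{thm1}, for every $x\in\Omega$,
\[
c\,m^{-N-3}\Big(\frac{R(x)}\rho\Big)^{2n}\le\frac{R(x)^{2m}\,\Capa(x)}{\rho^N\,(m!)^2}\le C.
\]
In particular, $\frac em\,\Capa(x)^{\frac1{2m}}\to1/R(x)$ as $m\to\infty$.
\end{thm}

We have $2R(x)\le\rho$, with equality exactly at the centres of the inscribed balls of radius $\rho$. The following estimate shows that eigenfunctions decay exponentially in $m$ at every other point.

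\begin{cor}\label{cor}
Let $\Omega$ have finite measure, let $m\ge m_0$, and let $u$ be an eigenfunction for $\lambda_k^{(m,m)}(\Omega)$ with $\|u\|_2=1$. Then, for all $x\in\Omega$,
\[
|u(x)|\le C\,m^{N+k+1}\rho^{-N/2}\big(2R(x)/\rho\big)^{m-n}.
\]
\end{cor}

In Section \ref{sec2} we select the point holes and construct a rational curve through them. This is the main new step. In Section \ref{sec3} we interpolate along the curve and obtain pointwise and $L^2$ estimates. The theorems are proved in Section \ref{sec4}, and Section \ref{sec5} lists some open questions.

\section{Selection of the point holes and construction of a rational curve}\label{sec2}

\subsection{Extremal balls and their contact points}

Theorems \ref{thm1} and \ref{thm3} only require real points, but Theorem \ref{thm2} requires complex ones as well. To the ball $B$ with centre $b$ and radius $r$ we associate its Lie ball (see \cite{ACL})
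\[
\cL(B):=\big\{x+iy\ \big|\ |x-b|^2+|y|^2+2|(x-b)\wedge y|<r^2\big\}.
\]
The set $\tO:=\bigcup_{B\subset\Omega}\cL(B)$ is open in $\C^N$, and $\tO\cap\R^N=\Omega$. We extend $R$ to $\tO$ by
\[
R(z):=\sup\big\{|q_B(z)|\ \big|\ B\subset\Omega,\ z\in\cL(B)\big\}.
\]

\begin{lem}\label{lemR}
Let $z=x+iy$.
\begin{enumerate}
\item[(i)] If $z\in\tO$, then $|y|<R(z)\le\frac{\rho^2+|y|^2}{2\rho}$, and the supremum defining $R(z)$ is attained.
\item[(ii)] If $z\in\partial\tO$ and $\tO\ni z^j\to z$, then $R(z^j)\to|y|$.
\end{enumerate}
\end{lem}

\begin{proof}
A direct computation gives
\[
4r^2\big(|q_B(z)|^2-|y|^2\big)=\big(r^2-|x-b|^2-|y|^2\big)^2-4|(x-b)\wedge y|^2.
\]
Hence $|q_B(z)|=|y|$ on $\partial\cL(B)$, while in $\cL(B)$ we have $|y|<r$ and
\[
|y|<|q_B(z)|\le\frac{r^2+|y|^2}{2r}\le r.
\]
The middle fraction increases with $r\ge|y|$, so the inequalities in (i) follow.

Suppose now that $z^j\to z$ and $z^j\in\cL(B_j)$ with $B_j\subset\Omega$. Along a subsequence the centres converge and the radii tend to some $r\in[0,\rho]$. If $r=0$, then $y=0$ and $q_{B_j}(z^j)\to0$. If $r>0$, the limit ball $B$ is contained in $\Omega$ and $q_{B_j}(z^j)\to q_B(z)$. In this case either $z\in\cL(B)$ or $|q_B(z)|=|y|$. So $|q_{B_j}(z^j)|\to|y|$ along the subsequence, unless $z\in\cL(B)$.

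Applied to $z^j=z\in\tO$ and a maximizing sequence of balls, this shows that the supremum is attained. Applied to $z\in\partial\tO$ and balls attaining $R(z^j)$, it proves (ii).
\end{proof}

The holes will be contact points of an extremal ball. At a real point, the next lemma is the convex hull property of such points found in \cite{KP}.

\begin{lem}\label{lemcontact}
Let $z^0\in\tO$ and assume that $R(z^0)$ is attained by the unit ball $B$. Define
\[
Z^0:=\frac{(1+z^0\cdot z^0,\ 2z^0)}{1-z^0\cdot z^0}\in\C\times\C^N.
\]
Then there exist $1\le J\le N+1$, distinct points $a_1,\dots,a_J\in\partial B\setminus\Omega$ and weights $w_j>0$ such that $\re Z^0=\sum_jw_j(1,a_j)$.
\end{lem}

\begin{proof}
Let $K:=\partial B\setminus\Omega$, and let $(\delta_0,\delta)\in\R\times\R^N$ satisfy $\delta_0+\delta\cdot a<0$ for all $a\in K$. Let $B_\varepsilon$ be the ball with centre $\varepsilon\delta$ and radius $1+\varepsilon\delta_0$. Locally uniformly in $z$,
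\begin{equation}\label{var}
q_{B_\varepsilon}(z)=q_B(z)+\varepsilon\Big(\delta_0\frac{1+z\cdot z}2+\delta\cdot z\Big)+O(\varepsilon^2).
\end{equation}
We claim that $B_\varepsilon\subset\Omega$ for small $\varepsilon>0$. Otherwise there are points $a_\varepsilon\in B_\varepsilon\setminus\Omega$ which converge, along a sequence $\varepsilon\to0$, to some $a\in K$. Since $q_B(a_\varepsilon)\le0<q_{B_\varepsilon}(a_\varepsilon)$, formula \eqref{var} gives $\delta_0+\delta\cdot a\ge0$, a contradiction.

For small $\varepsilon$ we also have $z^0\in\cL(B_\varepsilon)$. Therefore $|q_{B_\varepsilon}(z^0)|\le|q_B(z^0)|$. Dividing \eqref{var} by $q_B(z^0)$, we obtain $(\delta_0,\delta)\cdot\re Z^0\le0$. By continuity this remains true if only $\delta_0+\delta\cdot a\le0$ on $K$.

The convex cone generated by $\{(1,a)\mid a\in K\}$ is closed, because $K$ is compact. By separation it contains $\re Z^0$. The first component of $\re Z^0$ is positive, since $|z^0\cdot z^0|<1$. Carath\'eodory's theorem for cones in $\R^{N+1}$ concludes the proof.
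\end{proof}

\subsection{A rational curve through the holes}

In one dimension, the factor $2$ in \eqref{conj} reflects the inequality $|\im\tau|\le\frac12|1-\tau^2|$, valid for all $\tau\in\C$. The following proposition is its substitute in higher dimension.

\begin{prop}\label{curve}
For every $z^0\in\tO$ there exist a rational function $F$ of degree $J$, with $1\le J\le N+1$, and a $\C^N$-valued rational function $z$ such that:
\begin{enumerate}
\item[(a)] $z(0)=z^0$, $|F(0)|=R(z^0)$ and $F(\infty)=\infty$;
\item[(b)] the zeros $\tau_1,\dots,\tau_J$ of $F$ are simple, and $a_j:=z(\tau_j)\in\R^N\setminus\Omega$;
\item[(c)] wherever $F$ is finite, $z$ is holomorphic and $|\im z(\tau)|\le|F(\tau)|$.
\end{enumerate}
\end{prop}

\begin{proof}
After a translation and a dilation we are in the situation of Lemma \ref{lemcontact}. On $\C\times\C^N$ we use the bilinear Lorentz form
\[
\langle(\zeta_0,\zeta),(\zeta_0',\zeta')\rangle:=\zeta_0\zeta_0'-\zeta\cdot\zeta'.
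\]
The vectors $A_j:=(1,a_j)$ satisfy $\langle A_j,A_j\rangle=0$, and $\langle A_j,A_l\rangle>0$ for $j\ne l$. Write $Z^0=V+iX$ with $V=\sum w_jA_j$ and $X$ real. Since $\langle Z^0,Z^0\rangle=1$, we have $\langle V,X\rangle=0$. Set
\[
\gamma_{jl}:=w_jw_l\langle A_j,A_l\rangle,\qquad f_j:=w_j\langle A_j,X\rangle,
\]
so that $\sum_jf_j=0$.

\medskip
\textbf{Step 1: an equilibrium on the circle.} We claim that there are angles $0=\theta_1<\dots<\theta_J<2\pi$ with
\begin{equation}\label{equil}
\sum_{l\ne j}\gamma_{jl}\cot\frac{\theta_j-\theta_l}2+f_j=0,\qquad j=1,\dots,J.
\end{equation}
For $J=1$ this is the identity $f_1=0$. For $J\ge2$, the function
\[
2\sum_{j<l}\gamma_{jl}\log\sin\frac{\theta_l-\theta_j}2+\sum_jf_j\theta_j
\]
tends to $-\infty$ at the boundary of the simplex $0<\theta_2<\dots<\theta_J<2\pi$. At a maximum point, \eqref{equil} holds for $j\ge2$. The left-hand sides of \eqref{equil} add up to zero, so it holds for $j=1$ too.

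\medskip
\textbf{Step 2: the curve.} Put $\tau_j:=e^{i\theta_j}$ and
\[
h_j(\tau):=\frac{\tau_j+\tau}{\tau_j-\tau},\qquad Z(\tau)=(\zeta_0(\tau),\zeta(\tau)):=\sum_jw_jh_j(\tau)A_j+iX.
\]
Then $Z(0)=Z^0$. The rational function $\langle Z,Z\rangle$ has no double poles, because $\langle A_j,A_j\rangle=0$. Since $h_l(\tau_j)=i\cot\frac{\theta_j-\theta_l}2$, its residue at $\tau_j$ is a multiple of the left-hand side of \eqref{equil}, and so vanishes. It is also bounded at infinity. Hence it is constant:
\begin{equation}\label{quadric}
\langle Z(\tau),Z(\tau)\rangle\equiv1.
\end{equation}
We define
\[
F:=\frac1{1+\zeta_0},\qquad z:=F\zeta .
\]
Then $z(0)=z^0$ and $F(0)=\frac12(1-z^0\cdot z^0)=q_B(z^0)$. The function $F$ has degree $J$, and its zeros are the simple poles $\tau_j$ of $\zeta_0$. Comparing residues gives $z(\tau_j)=a_j$. Away from the $\tau_j$ the function $\zeta$ is finite, so $z$ is holomorphic wherever $F$ is finite.

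\medskip
\textbf{Step 3: the inequality in (c).} By continuity we may assume that $\tau\in\C$ and $F(\tau)\ne0,\infty$. Write $Z(\tau)=Z_1+iZ_2$ with $Z_1,Z_2$ real. The numbers $\re h_j(\tau)=(1-|\tau|^2)/|\tau_j-\tau|^2$ all have the same sign. Therefore
\[
\langle Z_1,Z_1\rangle=\sum_{j,l}\gamma_{jl}\,\re h_j(\tau)\,\re h_l(\tau)\ge0.
\]
By \eqref{quadric}, $\langle Z_1,Z_2\rangle=0$ and $\langle Z_2,Z_2\rangle=\langle Z_1,Z_1\rangle-1$.

Let $\omega=\omega_1+i\omega_2:=F(\tau)/|F(\tau)|$, and let
\[
Y=(Y_0,Y'):=\im(\omega Z(\tau))=\omega_2Z_1+\omega_1Z_2.
\]
Then $\langle Y,Y\rangle=\langle Z_1,Z_1\rangle-\omega_1^2\ge-\omega_1^2$. Since $\omega(1+\zeta_0)=1/|F|$ is real, we have $Y_0=-\omega_2$. Consequently
\[
|Y'|^2=Y_0^2-\langle Y,Y\rangle\le\omega_2^2+\omega_1^2=1.
\]
As $\im z(\tau)=|F(\tau)|\,Y'$, the inequality follows.

Finally, $F$ has a pole at some point $\tau_*\ne0$ of the Riemann sphere. We compose $F$ and $z$ with a M\"obius map which fixes $0$ and sends $\infty$ to $\tau_*$. This preserves the properties already proved and gives $F(\infty)=\infty$.
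\end{proof}

\begin{remark}
Let $N=2$ and $z^0=0$, and let the holes be the three cube roots of unity. Then $z_1+iz_2=\tau$, $z_1-iz_2=\tau^2$ and $F=\frac12(1-\tau^3)$. Property (c) reduces to
\[
|1-\tau^3|^2-|\tau-\bar\tau^2|^2=(1-|\tau|^2)^2(1+|\tau|^2)\ge0.
\]
\end{remark}

\begin{remark}
Step 1 is the classical electrostatic argument of Stieltjes, see \cite[Section 6.7]{Sz}. The cancellation of poles by null residues in Step 2 has the same algebraic form as the constraints on rational solutions of the half-wave maps equation \cite{BKL}.
\end{remark}

\section{Estimates for functions vanishing at the holes}\label{sec3}

\subsection{Interpolation along the curve}

We first need level curves of $F$ whose length is controlled independently of the position of the holes. The counting argument below is the one used in Spijker's lemma \cite{Sp}.

\begin{lem}\label{length}
Let $F$ be rational of degree $J\ge1$, and let $L(\sigma):=\int_{\{|F|=\sigma\}}|d\tau|/|\tau|$. Then $\int_0^SL(\sigma)\,d\sigma\le16\pi JS$ for all $S>0$.
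\end{lem}

\begin{proof}
By the coarea formula and polar coordinates,
\[
\int_0^SL(\sigma)\,d\sigma=\int_0^{2\pi}\int_{\{r>0\,:\,|F(re^{i\theta})|<S\}}|F'(re^{i\theta})|\,dr\,d\theta.
\]
On each ray, $\re F$ and $\im F$ are real rational functions of $r$ of degree at most $2J$. Each of them is either constant or takes every value at most $2J$ times. Its variation on the set where $|F|<S$ is thus at most $4JS$. Hence the inner integral is at most $8JS$.
\end{proof}

We now apply Hermite's contour formula for interpolation to the exponentials $e^{i\xi\cdot z(\tau)}$.

\begin{lem}\label{interp}
Let $z^0=x+iy\in\tO$, $R:=R(z^0)$, and let $p\ge1$ be an integer. There exist $J\le N+1$ points $a_j\in\R^N\setminus\Omega$ and polynomials $Q_j$ of degree less than $p$ such that $\Pi(\xi):=\sum_jQ_j(\xi)e^{i\xi\cdot a_j}$ satisfies
\[
\big|\mathbf 1_{\{|\xi|\le\kappa\}}e^{i\xi\cdot z^0}-\Pi(\xi)\big|\le Cp\,|\xi|^p\max\Big\{\Big(\frac{eR}p\Big)^p,\ \frac{e^{\kappa|y|}}{\kappa^p}\Big\}
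\]
for all $\kappa>0$ and all $\xi\in\R^N\setminus\{0\}$.
\end{lem}

\begin{proof}
Take $F$ and $z$ from Proposition \ref{curve} and define
\[
\Pi(\xi):=-F(0)^p\sum_{j=1}^J\Res_{\tau=\tau_j}\frac{e^{i\xi\cdot z(\tau)}}{\tau F(\tau)^p}.
\]
The points $\tau_j\neq0$ are simple zeros of $F$, and $z(\tau)-a_j=O(\tau-\tau_j)$. Expanding $e^{i\xi\cdot(z-a_j)}$ in a power series shows that $\Pi$ has the required form.

Fix $\xi\ne0$. By Lemma \ref{length} with $S=(p+1)/|\xi|$, we can choose a regular value $\sigma\ne R$ of $|F|$ such that
\[
\frac p{|\xi|}<\sigma<\frac{p+1}{|\xi|},\qquad L(\sigma)\le32\pi J(p+1).
\]
The set $D:=\{|F|<\sigma\}$ is bounded and contains all the $\tau_j$. It contains $0$ exactly when $\sigma>R$. The residue theorem gives
\[
\mathbf 1_{\{\sigma>R\}}e^{i\xi\cdot z^0}-\Pi(\xi)=\frac{F(0)^p}{2\pi i}\int_{\partial D}\frac{e^{i\xi\cdot z(\tau)}}{F(\tau)^p}\,\frac{d\tau}\tau .
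\]
On $\partial D$, property (c) yields $|e^{i\xi\cdot z}|\le e^{|\xi|\sigma}\le e^{p+1}$, while $|F|^{-p}\le(|\xi|/p)^p$. So the right-hand side has modulus at most $Cp\,(eR|\xi|/p)^p$.

It remains to estimate $|e^{i\xi\cdot z^0}|$ when the two indicator functions differ. In that case either $p/R<|\xi|\le\kappa$ or $\kappa<|\xi|<(p+1)/R$. We have $|e^{i\xi\cdot z^0}|\le|\xi|^pg(|\xi|)$, where $g(r):=e^{r|y|}r^{-p}$ is convex. Hence $g(|\xi|)$ is at most the largest of $g(\kappa)$, $g(p/R)$ and $g((p+1)/R)$. Since $|y|\le R$, the last two values are at most $e\,(eR/p)^p$.
\end{proof}

For $v\in C_0^\infty(\Omega)$ and $z\in\C^N$ we set
\[
v_\kappa(z):=(2\pi)^{-N/2}\int_{|\xi|\le\kappa}e^{i\xi\cdot z}\hat v(\xi)\,d\xi,\qquad M_p(v):=\int_{\R^N}|\xi|^p|\hat v(\xi)|\,d\xi.
\]

\begin{prop}\label{pointwise}
Let $v\in C_0^\infty(\Omega)$ and let $p\ge1$ be an integer. Then
\begin{equation}\label{real}
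|v(x)|\le Cp\,\Big(\frac{eR(x)}p\Big)^pM_p(v)\qquad\text{for all }x\in\Omega.
\end{equation}
If $\rho=1$, then for all $x,y\in\R^N$ with $|y|\le1$,
\begin{equation}\label{complex}
|v_p(x+iy)|\le Cp\,\Big(\frac{e(1+|y|^2)}{2p}\Big)^pM_p(v).
\end{equation}
\end{prop}

\begin{proof}
With $\Pi$ as in Lemma \ref{interp}, the integral $\int\Pi\hat v$ is a linear combination of derivatives of $v$ at the holes $a_j$. It is therefore zero. Thus, for $z=x+iy\in\tO$,
\begin{equation}\label{inside}
|v_\kappa(z)|\le Cp\,M_p(v)\max\Big\{\Big(\frac{eR(z)}p\Big)^p,\ \frac{e^{\kappa|y|}}{\kappa^p}\Big\}.
\end{equation}
Taking $y=0$ and letting $\kappa\to\infty$ proves \eqref{real}.

We claim that, for $z=x+iy\notin\tO$,
\begin{equation}\label{outside}
|v_\kappa(z)|\le Cp\,M_p(v)\,\kappa^{-p}e^{\kappa|y|}.
\end{equation}
If $z\in\partial\tO$, this follows from \eqref{inside}, Lemma \ref{lemR}(ii) and the inequality $(e\kappa|y|/p)^p\le e^{\kappa|y|}$. If $y=0$, then $v(x)=0$, and so $|v_\kappa(x)|\le\int_{|\xi|>\kappa}|\hat v|\le\kappa^{-p}M_p(v)$.

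In the remaining case put $\vartheta:=y/|y|$. The entire function $G(\tau):=e^{i\kappa\tau}v_\kappa(x+\tau\vartheta)$ is bounded in the upper half-plane. Let $U$ be the open set of those $\tau$ with $\im\tau>0$ for which $x+\tau\vartheta$ is not in the closure of $\tO$. If $\tau\in\C$ is a boundary point of $U$, then $x+\tau\vartheta$ lies in $\partial\tO$ or in $\R^N\setminus\Omega$. By the two cases already treated, $|G(\tau)|\le Cp\,M_p(v)\kappa^{-p}$ at such points. We apply the maximum principle to $G(\tau)/(1-i\varepsilon\tau)$ and let $\varepsilon\to0^+$. This gives the same bound in $U$, and the choice $\tau=i|y|$ proves \eqref{outside}.

Now let $\rho=1$ and $\kappa=p$. By Lemma \ref{lemR}(i), $R(z)\le(1+|y|^2)/2$. Moreover
\[
e^\eta\le e(1+\eta^2)/2\qquad\text{for }0\le\eta\le1,
\]
because $e^{-\eta}(1+\eta^2)$ is nonincreasing. Hence \eqref{inside} and \eqref{outside} imply \eqref{complex}.
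\end{proof}

\subsection{From pointwise to integral estimates}

The measure of $\Omega$ does not enter the next estimates, because we localize before integrating.

\begin{prop}\label{L2}
There exists $m_0=m_0(N)$ with the following property. Let $\rho=1$, $m\ge m_0$, $p:=m-n$ and $u\in C_0^\infty(\Omega)$. Then, for $|y|\le1$,
\begin{equation}\label{weighted}
\int_{|\xi|\le p-1}e^{-2\xi\cdot y}|\hat u(\xi)|^2d\xi\le Cm^{N+2}\Big(\frac{e(1+|y|^2)}{2m}\Big)^{2m}\|\nabla^mu\|_2^2,
\end{equation}
and, for $x\in\Omega$,
\begin{equation}\label{capbound}
|u(x)|^2\le Cm^{N+2}\Big(\frac em\Big)^{2m}R(x)^{2p}\,\|\nabla^mu\|_2^2.
\end{equation}
\end{prop}

\begin{proof}
Since $2n>N$, the Cauchy--Schwarz inequality gives, for any $v\in C_0^\infty(\Omega)$,
\begin{equation}\label{CS}
M_p(v)^2\le Cp^N\int|\xi|^{2p}\big(1+|\xi|/p\big)^{2n}|\hat v|^2.
\end{equation}
We introduce
\[
I:=\int(1+|\xi|)^{2p}\big(1+|\xi|/p\big)^{2n}|\hat u|^2.
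\]
Splitting the integral at $|\xi|=p/2$, we find
\begin{equation}\label{split}
I\le Cp^{-2n}\|\nabla^mu\|_2^2+C(p/2)^{2p}\|u\|_2^2.
\end{equation}

\medskip
\textbf{Step 1: localization.} Fix a Schwartz function $\varphi\not\equiv0$ such that $\hat\varphi$ is even, nonnegative and supported in the unit ball. For $x\in\R^N$ let $v^x:=u\,\varphi(\cdot-x)\in C_0^\infty(\Omega)$. Then
\[
\widehat{v^x}(\xi')=(2\pi)^{-N/2}\int\hat u(\xi)\,\hat\varphi(\xi'-\xi)\,e^{i(\xi-\xi')\cdot x}\,d\xi.
\]
By Plancherel's theorem in $x$,
\[
\int|\widehat{v^x}(\xi')|^2dx=\int|\hat u(\xi)|^2\hat\varphi(\xi'-\xi)^2d\xi.
\]
Together with \eqref{CS}, this gives $\int M_p(v^x)^2dx\le Cp^NI$. On the other hand,
\[
(v^x)_p(x+iy)=(2\pi)^{-N}\int e^{i\xi\cdot x}\hat u(\xi)\mu(\xi)\,d\xi,\qquad\mu(\xi):=\int_{|\xi'|\le p}e^{-\xi'\cdot y}\hat\varphi(\xi'-\xi)\,d\xi'.
\]
For $|\xi|\le p-1$ and $|y|\le1$ we have $\mu(\xi)\ge ce^{-\xi\cdot y}$. We apply \eqref{complex} to $v^x$ at the point $x+iy$, square, and integrate in $x$. Plancherel's theorem then yields
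\begin{equation}\label{pre}
\int_{|\xi|\le p-1}e^{-2\xi\cdot y}|\hat u|^2\le Cp^{N+2}\Big(\frac{e(1+|y|^2)}{2p}\Big)^{2p}I.
\end{equation}

\medskip
\textbf{Step 2: absorption.} The frequencies $|\xi|>p-1$ contribute at most $(p-1)^{-2m}\|\nabla^mu\|_2^2$ to $\|u\|_2^2$. Hence \eqref{pre} with $y=0$ and \eqref{split} give
\[
\|u\|_2^2\le Cp^{N+2-2n}\Big(\frac e{2p}\Big)^{2p}\|\nabla^mu\|_2^2+Cp^{N+2}\Big(\frac e4\Big)^{2p}\|u\|_2^2.
\]
Since $e<4$, the last term can be absorbed when $m\ge m_0(N)$. Inserting the resulting bound for $\|u\|_2$ into \eqref{split}, and using $e<4$ again, we obtain
\[
I\le Cp^{-2n}\|\nabla^mu\|_2^2.
\]
Now $p^{-2p-2n}=p^{-2m}\le Cm^{-2m}$ and $e(1+|y|^2)/2>1$. So \eqref{weighted} follows from \eqref{pre}. In the same way \eqref{capbound} follows from \eqref{real}, because $M_p(u)^2\le Cp^NI$ by \eqref{CS}.
\end{proof}

\section{Sharp asymptotics of eigenvalues and capacities}\label{sec4}

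By scaling we assume $\rho=1$ throughout this section. By density, lower bounds need only be checked on $C_0^\infty(\Omega)$.

\subsection{Eigenvalues: proof of Theorems \ref{thm1} and \ref{thm2}}

From the identity $P_{m,t}=m(m+t)\prod_{j=1}^{t-1}(m^2-j^2)$ we get
\begin{equation}\label{P}
(m^2-t^2)^t\le P_{m,t}\le(1+t/m)\,m^{2t}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
\textbf{Step 1: the lower bound in \eqref{two}.} Let $u\in C_0^\infty(\Omega)$ and $p=m-n$. By \eqref{P},
\[
\int_{|\xi|>p-1}|\xi|^{2(m-t)}|\hat u|^2\le(p-1)^{-2t}\|\nabla^mu\|_2^2\le CP_{m,t}^{-1}\|\nabla^mu\|_2^2.
\]
It remains to estimate the integral over $|\xi|\le p-1$. If $t=m$, we use \eqref{weighted} with $y=0$. By Stirling's formula, the integral is at most $Cm^{N+5/2}P_{m,m}^{-1}\|\nabla^mu\|_2^2$.

If $t<m$, let $\eta:=\sqrt{(m-t)/(m+t)}$, so that $(1+\eta^2)/2=m/(m+t)$. For $|\xi|\le m$, the mean of $e^{-2\xi\cdot y}$ over the sphere $|y|=\eta$ is at least $cm^{-(N-1)/2}e^{2\eta|\xi|}$. This is seen by restricting to a cap of angular radius $m^{-1/2}$. Furthermore,
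\[
|\xi|^{m-t}\le\Big(\frac{m-t}{e\eta}\Big)^{m-t}e^{\eta|\xi|}.
\]
Averaging \eqref{weighted} over $|y|=\eta$, we obtain
\begin{align*}
\int_{|\xi|\le p-1}|\xi|^{2(m-t)}|\hat u|^2
&\le Cm^{\frac{3N+3}2}\,\frac{e^{2t}(m-t)^{m-t}}{(m+t)^{m+t}}\,\|\nabla^mu\|_2^2\\
&\le Cm^{\frac{3N+4}2}P_{m,t}^{-1}\|\nabla^mu\|_2^2,
\end{align*}
where Stirling's formula was used again. For $N\ge2$, both $N+\frac52$ and $\frac{3N+4}2$ are at most $2N+1$. This proves the lower bound for $\lambda_1^{(m,t)}$, hence for every $\lambda_k^{(m,t)}$.

\medskip
\textbf{Step 2: the upper bound in \eqref{two}.} The set $\Omega$ contains balls of every radius less than $1$, so it suffices to consider the unit ball. We vary the test function used in \cite{BF}. For an integer $s\ge0$ and $\ell=0,\dots,k-1$, let
\[
u_\ell:=Y_\ell(x)\,(1-|x|^2)_+^{m+s},
\]
where $Y_\ell\ne0$ is a homogeneous harmonic polynomial of degree $\ell$. By \cite[Chapter IV]{SW}, $\hat u_\ell$ is a multiple of $Y_\ell(\xi)|\xi|^{-\nu}J_\nu(|\xi|)$, where $\nu:=m+s+\ell+N/2$ and $J_\nu$ is the Bessel function. In particular, the $u_\ell$ are mutually orthogonal for both quadratic forms in the Rayleigh quotient.

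The Weber--Schafheitlin formula \cite[Section 13.41]{W} states that
\[
I_j:=\int_0^\infty J_\nu(r)^2r^{-2j-1}dr=\frac{(2j)!\,\Gamma(\nu-j)}{2^{2j+1}(j!)^2\,\Gamma(\nu+j+1)},\qquad0\le j<\nu.
\]
Therefore
\begin{equation}\label{test}
\frac{\|\nabla^mu_\ell\|_2^2}{\|\nabla^{m-t}u_\ell\|_2^2}=\frac{I_s}{I_{s+t}}=\prod_{j=s+1}^{s+t}\frac{2j}{2j-1}\,(\nu^2-j^2).
\end{equation}
For $s=0$ this equals
\[
4^t\binom{2t}t^{-1}\frac{\Gamma(\nu+t+1)}{\nu\,\Gamma(\nu-t)}.
\]
Here $4^t\binom{2t}t^{-1}\le2\sqrt t\le2\nu$. Moreover $\Gamma(\nu+t+1)\le Cm^{N/2+\ell}(m+t)!$ and $\Gamma(\nu-t)\ge\frac12(m-t)!$. The upper bound follows.

\medskip
\textbf{Step 3: proof of \eqref{unif}.} Let $T:=\lceil m^{3/4}\rceil$. For $t\ge T$ it is enough to take the $2t$-th root in \eqref{two}.

For $t\le T$ we use that $(\lambda_k^{(m,t)})^{1/t}$ is nonincreasing in $t$. This was observed in \cite{BF}, and follows from H\"older's inequality for the probability measure proportional to $|\xi|^{2m}|\hat u|^2d\xi$. Thus
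\[
\big(\lambda_k^{(m,T)}\big)^{1/T}\le\big(\lambda_k^{(m,t)}\big)^{1/t}\le\lambda_k^{(m,1)}.
\]
By \eqref{P}, $P_{m,t}^{1/t}=m^2(1+O(m^{-1/2}))$ uniformly for $t\le T$. Hence the left-hand side is $m^2(1+O(m^{-1/2}))$, by the case $t=T$. The right-hand side is at most $m^2(1+Cm^{-1/2})$, by \eqref{test} with $t=1$ and $s=\lfloor\sqrt m\rfloor$. This proves \eqref{unif}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{two} with $t=m$ and Stirling's formula,
\[
\lambda_k^{(m,m)}(\Omega)^{\frac1{2m}}=((2m)!)^{\frac1{2m}}\Big(1+O\Big(\frac{\log m}m\Big)\Big)=\frac{2m}e+O(\log m).\qedhere
\]
\end{proof}

\subsection{Capacities: proof of Theorem \ref{thm3} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm3}]
The lower bound follows from \eqref{capbound} and $(e/m)^{2m}\le Cm/(m!)^2$.

For the upper bound, let $B\subset\Omega$ be a ball of radius $r\le1$ attaining $R(x)$. The function $u:=(q_B)_+^m$ belongs to $H^m_0(\Omega)$, and $u(x)=R(x)^m$. On the unit ball we have
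\[
(-\Delta)^m(1-|x|^2)^m=\frac{4^mm!\,\Gamma(m+N/2)}{\Gamma(N/2)},\qquad\int_{|x|<1}(1-|x|^2)^m\,dx=\frac{\pi^{N/2}m!}{\Gamma(m+1+N/2)}.
\]
Integrating by parts and scaling, we find
\[
\|\nabla^mu\|_2^2=\frac{|S^{N-1}|}{2m+N}\,r^N(m!)^2.
\]
Testing the capacity with $u/R(x)^m$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By the definition of the capacity, $|u(x)|^2\le\lambda_k^{(m,m)}(\Omega)/\Capa(x)$. Theorems \ref{thm2} and \ref{thm3}, together with $(2m)!\le4^m(m!)^2$, give
\[
|u(x)|^2\le Cm^{\frac{3N}2+k+3}\,(2R(x))^{2(m-n)}.
\]
The claim follows, since $\frac{3N}2+k+3\le2(N+k+1)$.
\end{proof}

\section{Open problems}\label{sec5}

We close with three questions that the above estimates do not answer.

\paragraph{The logarithmic term.} The coefficient of $\log m$ in \eqref{conj} is not determined by the inradius. It equals $N/(2e)$ for the unit ball. For the slab $(-1,1)\times\R^{N-1}$ it equals $1/(2e)$, by the one-dimensional result of \cite{BW}. We do not know its smallest possible value, and we do not claim that the powers of $m$ in \eqref{two} are optimal.

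\paragraph{Selection of the concentration point.} Corollary \ref{cor} confines the eigenfunctions to the centres of the largest inscribed balls. When there are several such centres, choosing among them requires the polynomial factor in $\Capa(x)$. This factor should depend on the geometry of the contact set.

\paragraph{Other operators.} Proposition \ref{curve} relies on the quadratic form associated with spheres. It would be interesting to find its analogue for $m$-th powers of a general homogeneous elliptic operator, and to identify the quantity which replaces the inradius.

\end{document}
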